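\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\title{Density of orbits and local limit theorems for planar isometries with arbitrary angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

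\begin{document}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition for a finitely supported random walk on a dense group of motions of the plane to satisfy the local limit theorem at a stretched exponential scale. The same condition decides whether the orbits of the group satisfy a polylogarithmic bound of Solovay--Kitaev type. It involves only simultaneous rational approximations to the rotation angles. One Diophantine angle is enough to reach the scale $\exp(-N^{1/3-o(1)})$ after $N$ steps, and to get $\eps$-close to any point of the unit disc by a word of length $(\log 1/\eps)^{1+o(1)}$. Neither exponent can be improved. Under this hypothesis only super-polynomially small scales were known. The proofs rest on a transference theorem for the powers of a complex number of modulus one, uniform in the number of powers.
\end{abstract}

\tableofcontents

\section{Introduction}

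\subsection{Setup and notation}

We identify the plane with $\CC$ and put $\ip{\xi}{z}=\operatorname{Re}(\bar\xi z)$ and $e(t)=e^{2\pi it}$. The distance from $t\in\R$ to $\Z$ is $\|t\|$, and $\varphi$ is Euler's function. Let $G$ be the group of orientation preserving isometries
$$g(z)=\lambda_gz+b_g,\qquad |\lambda_g|=1.$$
If $\lambda_g=e(\theta)$, we call $\theta$ the \emph{angle} of $g$.

The letter $\Gamma$ always denotes a finitely generated dense subgroup of $G$. In particular, $\Gamma$ is not abelian and its \emph{rotation group} $H=\{\lambda_g:g\in\Gamma\}$ is infinite. We study how quickly an orbit of $\Gamma$ fills the plane, both when the word in the generators may be chosen and when it is random.

\begin{definition}
Fix a finite generating set of $\Gamma$. For $\eps>0$, let $\ell(\eps)$ be the least $\ell$ such that every $z$ with $|z|\le1$ satisfies $|w(0)-z|\le\eps$ for some word $w$ of length at most $\ell$ in the generators and their inverses.
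\end{definition}

The letter $\mu$ always denotes a probability measure whose support is finite and generates $\Gamma$ as a group. We assume neither symmetry nor aperiodicity. Let $X_1,X_2,\dots$ be independent with law $\mu$, and put
$$Y_N=X_1\cdots X_N(0).$$
This point has the same law as $X_N\cdots X_1(0)$.

\begin{definition}\label{def:llt}
We say that $\mu$ satisfies the \emph{local limit theorem to scale $r_N$} if, for some $\sigma>0$,
$$\sup_{x\in\CC}\ \sup_{r_N\le r\le1}\left|\frac{N}{\pi r^2}\,\PP(|Y_N-x|\le r)-\frac1{2\pi\sigma^2}\,e^{-|x|^2/(2\sigma^2N)}\right|\longrightarrow0 .$$
\end{definition}

Both questions are governed by one number. If $e(\theta_1),\dots,e(\theta_k)$ generate $H$, set
\begin{equation}\label{tau}
\tau=\limsup_{q\to\infty}\frac{-\log\max_i\|q\theta_i\|}{\varphi(q)\log q}\in[0,\infty].
\end{equation}
A change of generators changes the maximum by a bounded factor, so $\tau$ depends only on $H$.

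\subsection{Selected results}

We state here two theorems in their simplest form. Sharper versions are in Section~\ref{sec:main}.

Equidistribution for random planar isometries goes back to Kazhdan \cite{Kaz} and Guivarc'h \cite{Gui}. Their estimates and Tutubalin's central limit theorem give the local limit theorem at a fixed scale, as was observed by Breuillard; see the account in \cite{Var}. Varj\'u \cite{Var} reached the scale $\exp(-cN^{1/4})$ in dimension at least three. His argument needs a semisimple group of rotations, and so does not apply to the plane.

The planar case was taken up by Drogin and Hern\'andez \cite{DH}, who related it to the values of integer polynomials on the unit circle. They obtained super-polynomially small scales when one angle is Diophantine, and the scale $\exp(-cN^{1/3}/(\log N)^2)$ under a further algebraic condition. This left open whether a Diophantine angle suffices for a stretched exponential scale, and more generally for which walks the analogue of Varj\'u's theorem holds in the plane.

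The function $\ell(\eps)$ presents a similar difficulty. In a semisimple group, the Solovay--Kitaev theorem approximates any element by a word of polylogarithmic length \cite{Kit,Kup}. Its proof iterates commutators, which is impossible in the solvable group $G$. Our first theorem settles both questions.

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item $\tau<\infty$;
\item $\ell(\eps)\le(\log1/\eps)^A$ for some $A$ and all small $\eps$;
\item $\mu$ satisfies the local limit theorem to scale $\exp(-N^\beta)$ for some $\beta>0$.
\end{enumerate}
\end{theorem}

The second theorem concerns angles $\theta$ such that, for some $B\ge2$,
\begin{equation}\label{dioph}
\|q\theta\|\ge B^{-\varphi(q)}\qquad\text{for all }q\ge1 .
\end{equation}
Every irrational non-Liouville number has this property. By Baker's theorem, this includes all irrational $\theta$ with $e(\theta)$ algebraic. The drift in part (c) is defined in Section~\ref{sec:def}; it is nonzero, for example, if all elements of $\supp\mu$ have the same angle.

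\begin{theorem}\label{thm:dioph}
Suppose that the angle of some element of $\Gamma$ satisfies \eqref{dioph}.
\begin{enumerate}
\item As $\eps\to0$, one has $\ell(\eps)\ll\log\frac1\eps\,\bigl(\log\log\frac1\eps\bigr)^4$.
\item For some $c>0$, the measure $\mu$ satisfies the local limit theorem to scale
$$\exp\Bigl(-cN^{1/3}\Bigl(\frac{\log\log N}{\log N}\Bigr)^2\Bigr).$$
\item If $H$ has rank one and $\mu$ has nonzero drift, then $\mu$ satisfies the local limit theorem to scale $\exp(-N/(\log N)^6)$.
\end{enumerate}
\end{theorem}

There are only exponentially many words of a given length, so (a) and (c) are optimal up to the factors $(\log\log\frac1\eps)^4$ and $(\log N)^6$. The exponent $1/3$ in (b) is optimal for every walk of rank one with zero drift.

Our main tool is transference: all inhomogeneous targets can be approximated unless the dual lattice has short vectors \cite[Chapter V]{Cas}. We apply it to $1,\lambda,\dots,\lambda^{n-1}$ with $n\to\infty$, where the constants of the classical theorems are too large. We use instead the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, which reduces the problem to dense sublattices of the dual lattice. We show that such a sublattice forces an integer polynomial of small Mahler measure to be small at $\lambda$. Dobrowolski's theorem then leaves only cyclotomic obstructions. The use of Dobrowolski's theorem to control geometric progressions modulo one is due to Konyagin \cite{Kon}, who worked modulo a prime; see also \cite{BV}.

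\subsection{Structure of the paper}

\textbf{Section \ref{sec:def}} contains the remaining definitions, and \textbf{Section \ref{sec:main}} the general statements. Examples and comparisons with earlier work are in \textbf{Section \ref{sec:special}}. \textbf{Section \ref{sec:lemmata}} collects arithmetic lemmata, and \textbf{Section \ref{sec:transference}} proves the transference theorem. We deduce the positive results in \textbf{Section \ref{sec:positive}} and prove the opposite bounds in \textbf{Section \ref{sec:negative}}. Theorems quoted from the literature are labelled by letters.

\section{Definitions and conventions}\label{sec:def}

\subsection{Exponents}

The \emph{density exponent} of $\Gamma$ is
$$\kappa(\Gamma)=\limsup_{\eps\to0}\frac{\log\ell(\eps)}{\log\log(1/\eps)}.$$
It does not depend on the generating set. The \emph{local limit exponent} $\beta(\mu)$ is the supremum of those $\beta>0$ for which $\mu$ satisfies the local limit theorem to scale $\exp(-N^\beta)$. It is $0$ if there are none.

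\subsection{Rank and drift}

If the abelian group $H$ has rank one, there is a surjective homomorphism $\chi:H\to\Z$ with finite kernel, unique up to sign. The \emph{drift} of $\mu$ is $\EE\,\chi(\lambda_{X_1})$. Symmetric measures have zero drift.

\subsection{Regular angles}

A real number $\alpha$ is \emph{$(n,B)$-regular} if
$$\|2\alpha\|\ge\frac2n\qquad\text{and}\qquad\|q\alpha\|\ge B^{-\varphi(q)}\quad\text{whenever }\varphi(q)\le n.$$
We put
$$\delta_n=\Bigl(\frac{\log\log n}{\log n}\Bigr)^3 .$$
For a polynomial $P$, the symbols $|P|_1$ and $|P|_2$ denote norms of its vector of coefficients, and $\mathrm M(P)$ is its Mahler measure. The number of prime factors of $q$ is $\omega(q)$. We use freely that $\varphi(q)=q^{1-o(1)}$ and that $q$ has $q^{o(1)}$ divisors. Unnumbered constants $c,C>0$ and implied constants may depend on $\Gamma$, its generators and $\mu$.

\section{Main results}\label{sec:main}

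\subsection{Density of orbits}

For groups with two generators we obtain the exact exponent, whatever the angles are.

\begin{theorem}\label{thm:kappa}
If $\Gamma$ can be generated by $k$ elements, then
$$1+\frac{2\tau}{k-1}\le\kappa(\Gamma)\le1+2\tau .$$
\end{theorem}

\subsection{Local limit theorems}

\begin{theorem}\label{thm:beta}
If $\Gamma$ can be generated by $k$ elements, then
$$\frac1{\max(3,\,1+4\tau)}\le\beta(\mu)\le\Bigl(1+\frac{4\tau}{k-1}\Bigr)^{-1}.$$
\end{theorem}

Here $1/\infty=0$. These two theorems contain Theorem~\ref{thm:criterion}. In rank one, the drift decides whether the number $3$ is needed.

\begin{theorem}\label{thm:rankone}
Let $H$ have rank one.
\begin{enumerate}
\item If the drift is nonzero, then $\beta(\mu)\ge1/(1+4\tau)$.
\item If the drift is zero, then $\beta(\mu)\le1/3$.
\end{enumerate}
\end{theorem}

We do not determine the exact exponents in the cases where these bounds leave a gap.

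\subsection{Inhomogeneous approximation by the powers of one number}

All the positive results come from the following statement.

\begin{theorem}\label{thm:powers}
There are absolute constants $c_1,C_1,n_0>0$ with the following property. Let $n\ge n_0$ and $2\le B\le e^{\sqrt n}$. Let $\alpha$ be $(n,B)$-regular, and put
\begin{equation}\label{param}
\lambda=e(\alpha),\quad\rho=\exp(c_1n\delta_n),\quad s=C_1B^2\log n,\quad E(\xi)=\sum_{j=0}^{n-1}\|\ip{\xi}{\lambda^j}\|^2 .
\end{equation}
\begin{enumerate}
\item For each $z\in\CC$ there is $P\in\Z[x]$ of degree less than $n$ with
$$|P|_1\le sn+3|z|,\qquad|P(\lambda)-z|\le1/\rho .$$
\item If $1/2\le|\xi|\le\rho$, then $E(\xi)\ge1/(10s^2)$.
\item For each $a>0$ one has $\area\{\xi:|\xi|\le\rho,\ E(\xi)\le a\}\le80\,e^{\pi s^2a}$.
\end{enumerate}
\end{theorem}

\section{Special cases and corollaries}\label{sec:special}

\subsection{An example: a single angle}

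Let $\theta$ be any irrational number, let $\lambda=e(\theta)$, and let $\tau$ be given by \eqref{tau} for the single angle $\theta$. The groups below have two generators and rank one, so Theorems \ref{thm:kappa}--\ref{thm:rankone} give exact answers.

\begin{corollary}
\begin{enumerate}
\item The group generated by $z\mapsto\lambda z$ and $z\mapsto z+1$ has density exponent $1+2\tau$.
\item The uniform measure on these two maps and their inverses has local limit exponent $1/\max(3,1+4\tau)$.
\item The uniform measure on the two maps $z\mapsto\lambda z\pm1$, for which $Y_N=\sum_{j<N}\pm\lambda^j$, has local limit exponent $1/(1+4\tau)$.
\end{enumerate}
\end{corollary}

\subsection{On results by Drogin and Hern\'andez}

Theorem~\ref{thm:dioph}(b) removes the algebraic hypothesis from the stretched exponential theorem of \cite{DH}. It also gains a factor $(\log\log N)^2$ in the exponent. For a class of asymmetric measures, \cite{DH} reaches the scale $\exp(-cN^{1/2})$. Theorem~\ref{thm:dioph}(c) shows that for walks of rank one with a Diophantine angle and nonzero drift, the true exponent is $1$.

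\subsection{On Lehmer's problem}

Let $\lambda$ be a conjugate of modulus one of a Salem number $\varsigma$, and take the generators $z\mapsto\lambda z$ and $z\mapsto z+1$. For a word $w$ of length at most $\ell$, the number $w(0)$ is an algebraic integer of $\Q(\lambda)$. Two of its conjugates are at most $\ell\varsigma^\ell$ in modulus, and the others are at most $\ell$. There are at most $\varsigma^{(2+o(1))\ell}$ such integers, so
$$\ell(\eps)\ge(1-o(1))\frac{\log(1/\eps)}{\log\varsigma}.$$
Thus an absolute bound for $\limsup\ell(\eps)/\log(1/\eps)$ for these generators would show that Salem numbers are bounded away from $1$. This explains the role of Mahler measures in the proof.

\section{Some lemmata about roots of unity and angles}\label{sec:lemmata}

\subsection{Cyclotomic polynomials and cyclotomic integers}

The first lemma uses Bateman's method \cite{Bat} of bounding coefficients.

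\begin{lemma}\label{lem:cyclo}
There is an absolute $C_0\ge1$ such that the cyclotomic polynomials satisfy $|\Phi_q(e(\alpha))|\ge C_0^{-\varphi(q)}\|q\alpha\|$ for all $q\ge1$ and $\alpha\in\R$.
\end{lemma}

\begin{proof}
The polynomial $\Psi=(x^q-1)/\Phi_q$ has degree less than $q$. By M\"obius inversion it is a product of factors $(x^d-1)^{\pm1}$, at most one for each proper divisor $d$ of $q$. Expand each factor as a power series and discard the terms of degree at least $q$. What remains has $|\cdot|_1$-norm at most $q$. Hence $|\Psi|_1\le q^{\#\{d\,:\,d\mid q\}}\le C_0^{\varphi(q)}$. Finally, $|e(q\alpha)-1|\ge4\|q\alpha\|$.
\end{proof}

Let $\zeta=e(1/q)$. Give $\Z[\zeta]\otimes\R$ the Euclidean norm $|y|_{\rm tr}^2=\sum_\iota|\iota y|^2$, where $\iota$ runs over all embeddings of $\Q(\zeta)$ into $\CC$.

\begin{lemma}\label{lem:count}
Let $d=\varphi(q)$. As $q\to\infty$, the following hold uniformly in $\ell\ge1$.
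\begin{enumerate}
\item At most $(1+\ell/d)^dq^{o(d)}$ numbers are sums of at most $\ell$ terms $\pm\zeta^j$.
\item At most $(1+\ell/d)^{d/2}q^{o(d)}$ elements $y\in\Z[\zeta]$ satisfy $|y|_{\rm tr}^2\le\ell d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal P=\{\sum_{j<d}t_j\zeta^j:-\frac12\le t_j<\frac12\}$ is a fundamental domain for $\Z[\zeta]$. By the formula for the discriminant, its volume is
$$q^{d/2}\prod_{p\mid q}p^{-d/(2p-2)}\ge(2^{-\omega(q)}q)^{d/2}=d^{d/2}q^{o(d)}.$$
Each $\zeta^j$ has norm $\sqrt d$.

(a) Let $\mathcal K$ be the convex hull of the points $\pm\zeta^j$. By Carath\'eodory's theorem, applied to its facets, $\mathcal K$ is covered by the simplices with one vertex at $0$ and $d$ vertices among these points. There are at most $\binom{2q}d\le(2eq/d)^d=q^{o(d)}$ of them, each of volume at most $d^{d/2}/d!$. For the sums $y$ in question, the sets $y+\mathcal P$ are disjoint and lie in $(\ell+d)\mathcal K$. Comparing volumes gives (a).

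(b) The mean of $|\cdot|_{\rm tr}^2$ over $\mathcal P$ is $d^2/12$. So for each $y$ in question, at least half of $y+\mathcal P$ lies in the ball of radius $\sqrt{\ell d}+d$ about $0$. This ball has volume at most $(2\pi e)^{d/2}(\sqrt\ell+\sqrt d)^d$, and we compare volumes again.
\end{proof}

\subsection{Choice of a regular angle}

The number $\tau$ measures simultaneous approximation, and it may be finite even if each generator alone has $\tau=\infty$. We therefore choose a separate element of $\Gamma$ for each $n$.

\begin{lemma}\label{lem:choice}
Let $\tau<\tau'<\infty$. For every large $n$ there is an element of $\Gamma$ of word length $n^{o(1)}$ whose angle is $(n,n^{\tau'})$-regular.
\end{lemma}

\begin{proof}
Fix generators $e(\theta_1),\dots,e(\theta_k)$ of $H$. One of the angles is irrational. Adding it to the rational ones, we may assume that all are irrational. Write $\theta=(\theta_1,\dots,\theta_k)$. Throughout the proof $n$ is large and $q$ satisfies $\varphi(q)\le n$, so that $q\le n^{1+o(1)}\le n^2$. By \eqref{tau}, all such $q$ satisfy
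\begin{equation}\label{simult}
\max_i\|q\theta_i\|\ge n^{-\tau'\varphi(q)} .
\end{equation}

If some $\theta_i$ is $(n,n^{\tau'})$-regular, we are done. Otherwise, for each $i$ there is $q_i\le n^2$ with $\|q_i\theta_i\|<n^{-\tau'\varphi(q_i)}$. Since $\theta_i$ is irrational, $q_i\to\infty$ with $n$. Hence
$$\theta=a/q_*+\eta,\qquad a\in\Z^k,\quad\gcd(a_1,\dots,a_k,q_*)=1,$$
where $q_*\le n^{2k}$ and $\max_i|\eta_i|\le n^{-2k-4}$. Fix $i$ for which $|\eta_i|$ is largest, and let $\mathbf e_i$ be the corresponding basis vector.

\emph{Step 1. There is $m\in\Z^k$ of size $n^{o(1)}$ such that the vectors $m^{(l)}=m+6l\mathbf e_i$, $l=0,1,2$, satisfy $\gcd(m^{(l)}\cdot a,q_*)=1$.}

Choose $m$ uniformly in $\{1,\dots,M\}^k$. If $\gcd(a_1,\dots,a_k,d)=1$, then for every integer $b$
\begin{equation}\label{residue}
|\PP(m\cdot a\equiv b\bmod d)-1/d|\le k/M .
\end{equation}
This follows by induction on $k$, the case $k=0$ being trivial. Indeed, let $d'=\gcd(a_1,d)$. The congruence is solvable in $m_1$ exactly when $\sum_{j\ge2}m_ja_j\equiv b\bmod d'$. In that case it confines $m_1$ to one class modulo $d/d'$, which has probability within $1/M$ of $d'/d$.

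For each prime $p\mid q_*$, the number $m\cdot a$ has to avoid at most three classes modulo $p$, and only one class if $p\le3$. So at least $2/5$ of the classes are allowed. By inclusion--exclusion and \eqref{residue}, the probability of success is at least $(2/5)^{\omega(q_*)}-4^{\omega(q_*)}k/M$. It is positive for $M=10^{\omega(q_*)}k+1=n^{o(1)}$.

\emph{Step 2. One of the numbers $\alpha_l=m^{(l)}\cdot\theta$ is regular.}

Fix $q_0\ge3$ such that $\tau'\varphi(q)\ge2k+1$ for all $q\ge q_0$. Put $K=q_0!$ and
$$c=\tfrac12\min_j\min\bigl(\|6K\theta_j\|,\|12K\theta_j\|\bigr)>0 .$$
At most one $l$ satisfies $\|K\alpha_l\|<c$, and at most one satisfies $|m^{(l)}\cdot\eta|<3|\eta_i|$. Take an $l$ satisfying neither. Note that $|q\,m^{(l)}\cdot\eta|\le n^{-2k-1}\le1/(2q_*)$. There are three cases.
\begin{itemize}
\item If $q<q_0$, then $\|q\alpha_l\|\ge c/K$. This suffices for large $n$, and also gives $\|2\alpha_l\|\ge2/n$.
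\item If $q\ge q_0$ and $q_*\nmid q$, then $\|q\alpha_l\|\ge1/(2q_*)\ge n^{-2k-1}\ge n^{-\tau'\varphi(q)}$.
\item If $q_*\mid q$, then $\|q\alpha_l\|=q|m^{(l)}\cdot\eta|\ge q|\eta_i|\ge\max_j\|q\theta_j\|$, and \eqref{simult} applies.
\end{itemize}
Finally, $\alpha_l$ is the angle of a word of length $O(M)$.
\end{proof}

\section{Transference. Proof of Theorem \ref{thm:powers}}\label{sec:transference}

We need two known results.

\begin{known}[Dobrowolski \cite{Dob}]\label{thm:dob}
There is an absolute $c_0>0$ with the following property. If $n\ge16$ and a nonzero $Q\in\Z[x]$ of degree at most $n$ satisfies $\log\mathrm M(Q)<c_0\delta_n$, then $\pm Q$ is a product of cyclotomic polynomials and a power of $x$.
\end{known}

\begin{known}[Regev and Stephens-Davidowitz \cite{RS}]\label{thm:rs}
Let $\mathcal L$ be a lattice in an $n$-dimensional Euclidean space. Suppose that every sublattice of $\mathcal L$ has covolume at least $1$ in its span. Then for $s\ge10(\log n+2)$,
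$$\sum_{y\in\mathcal L\setminus\{0\}}e^{-\pi s^2|y|^2}\le\frac12 .$$
\end{known}

We take $c_1=c_0/11$ and $C_1=1080\,C_0^2$. Keep the notation of Theorem~\ref{thm:powers}, and put $R=\rho^2$ and $h_0=\log(1+nR^2)$. If $n_0$ is large, then
\begin{equation}\label{large}
h_0\le5c_1n\delta_n\le n/8,\qquad\rho\ge s\sqrt n\ge4s .
\end{equation}
Since $\|2\alpha\|\ge2/n$, we have $|\sum_{j<m}\lambda^{2j}|\le n/4$ for every $m$. Together with $2\ip{\xi}{\lambda^j}^2=|\xi|^2+\operatorname{Re}(\bar\xi^2\lambda^{2j})$, this gives
\begin{equation}\label{frame}
\sum_{j<m}\ip{\xi}{\lambda^j}^2\ge\frac n8|\xi|^2\qquad\text{for }m\ge n/2 .
\end{equation}
Let $\mathcal E_m:\R^m\to\CC$ be the evaluation at $\lambda$ of real polynomials of degree less than $m$. Then \eqref{frame} says that $\mathcal E_m\mathcal E_m^\top\ge\frac n8I$. Clearly $\mathcal E_m\mathcal E_m^\top\le mI$ for all $m$.

\subsection{Covolumes of lattices of polynomials}

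Give $\R[x]$ the Euclidean norm
$$|P|_R^2=|P|_2^2+R^2|P(\lambda)|^2 .$$
For a finite-dimensional subspace $W\subset\Q[x]$, let $h(W)$ be the logarithm of the covolume of $W\cap\Z[x]$ in this norm, with $h(0)=0$. Then $h(W)\ge0$, since $|\cdot|_R\ge|\cdot|_2$. Also $h(xW)=h(W)$, since $|\lambda|=1$. We will use the standard inequality (see \cite{Stu,Gra})
\begin{equation}\label{submod}
h(W+W')+h(W\cap W')\le h(W)+h(W').
\end{equation}
Let $V_j\subset\Q[x]$ be the space of polynomials of degree less than $j$. For $j\le n$,
$$h(V_j)=\tfrac12\log\det(I+R^2\mathcal E_j\mathcal E_j^\top)\le h_0 .$$
For $W\ne0$ we have $\dim(W+xW)\ge\dim W+1$, by considering degrees. The case of equality is well known.

\begin{lemma}\label{lem:principal}
If $\dim W=m\ge1$ and $\dim(W+xW)=m+1$, then $W=QV_m$ for some polynomial $Q$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. Let $m\ge2$ and $W'=\{P\in W:xP\in W\}$. Then $xW'=W\cap xW$ has dimension $m-1$. The space $W'+xW'$ lies in $W$ and has dimension at least $m$, so it equals $W$. By induction $W'=QV_{m-1}$, and hence $W=QV_m$.
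\end{proof}

The next proposition is the central step. The spaces $W_j$ in its proof are members of the canonical filtration of Stuhler and Grayson \cite{Stu,Gra}.

\begin{proposition}\label{prop:stable}
Put $t=\log(36C_0^2B^2)$. Every subspace $W\subset V_n$ satisfies
$$h(W)\ge h(V_n)-t\,(n-\dim W).$$
\end{proposition}

\begin{proof}
Let $f(W)=h(W)-t\dim W$. This function also satisfies \eqref{submod}. A lattice has finitely many sublattices of bounded covolume, so $f$ attains its minimum among the subspaces of $V_j$. By \eqref{submod}, the sum of two minimizers is a minimizer. Let $W_j$ be the largest minimizer, and let $d_j=j-\dim W_j$. We have to show that $d_n=0$.

From $f(W_j)\le f(V_j)$ we get, for $j\le n$,
\begin{equation}\label{budget}
h(W_j)+td_j\le h_0 .
\end{equation}
In particular $d_j\le n/8$.

\emph{Step 1. We have $W_j+xW_j\subset W_{j+1}$.} Let $W$ be $W_j$ or $xW_j$. Every subspace $W'\subset W$ satisfies $f(W')\ge f(W)$. Therefore
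$$f(W+W_{j+1})\le f(W_{j+1})+f(W)-f(W\cap W_{j+1})\le f(W_{j+1}).$$
By maximality, $W\subset W_{j+1}$.

\emph{Step 2. Some $W_j$ consists of the multiples of one polynomial.} For $3n/4\le j\le n$ we have $W_j\ne0$. By Step 1, $d_j$ is non-increasing in this range. It can drop at most $n/8$ times, so there is $j$ with $3n/4\le j<n$ and $d_j=d_{j+1}$. Call this common value $d$, and put $m=j-d\ge n/2$. Then $\dim(W_j+xW_j)=m+1$. By Lemma~\ref{lem:principal}, $W_j=QV_m$, where we may take $Q\in\Z[x]$ primitive. Since $W_j\subset V_j$, we have $\deg Q\le d$. By Gauss's lemma, $Q,xQ,\dots,x^{m-1}Q$ is a basis of $W_j\cap\Z[x]$.

\emph{Step 3. The nonzero roots of $Q$ are roots of unity.} In the norm $|\cdot|_2$, the distance from $x^iQ$ to the span of the preceding basis vectors is $|QU|_2$ for some monic $U\in\R[x]$. Also $|QU|_2\ge\mathrm M(QU)\ge\mathrm M(Q)$. Thus $h(W_j)\ge m\log\mathrm M(Q)$. By \eqref{budget} and \eqref{large},
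$$\log\mathrm M(Q)\le2h_0/n<c_0\delta_n ,$$
and Theorem~\ref{thm:dob} applies. Consequently $|Q|\le2^d$ on the unit circle. By Lemma~\ref{lem:cyclo} and the regularity of $\alpha$,
$$|Q(\lambda)|\ge(C_0B)^{-d}.$$

\emph{Step 4. We have $d=0$.} Let $\mathcal G$ be the Gram matrix of our basis in the norm $|\cdot|_2$. Then $\det\mathcal G\ge1$, and $\mathcal G\le4^dI$ by Parseval's identity. In the norm $|\cdot|_R$, the Gram matrix is $\mathcal G+R^2|Q(\lambda)|^2\mathcal E_m^\top\mathcal E_m$. Using \eqref{frame}, we obtain
$$e^{2h(W_j)}=\det\mathcal G\cdot\det\bigl(I+R^2|Q(\lambda)|^2\mathcal E_m\mathcal G^{-1}\mathcal E_m^\top\bigr)\ge\Bigl(1+\frac{nR^2}{8(2C_0B)^{2d}}\Bigr)^2 .$$
Hence $h(W_j)\ge h_0-\log8-2d\log(2C_0B)$. Since $t=\log9+2\log(2C_0B)$, inequality \eqref{budget} gives $d\log9\le\log8$. So $d=0$, and then $d_n=0$.
\end{proof}

\subsection{Passing to the dual lattice}

Let $\mathcal L=V_n\cap\Z[x]$, with the norm $|\cdot|_R$. Its dual lattice is $\Z^n$ with the norm
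\begin{equation}\label{dualnorm}
|y|_*^2=\min_{\xi\in\CC}\Bigl(\sum_{j<n}\bigl(y_j-\ip{\xi}{\lambda^j}\bigr)^2+\frac{|\xi|^2}{R^2}\Bigr).
\end{equation}
Indeed, $P\mapsto(P,RP(\lambda))$ is an isometric embedding into $\R^n\oplus\CC$, and the dual of a subspace norm is a quotient norm.

A primitive sublattice of the dual lattice, with annihilator $W\subset V_n$, has rank $n-\dim W$ and covolume $e^{h(W)-h(V_n)}$. By Proposition~\ref{prop:stable}, the dual lattice dilated by $e^t$ satisfies the hypothesis of Theorem~\ref{thm:rs}. As $s\ge10(\log n+2)e^t$, we conclude that
\begin{equation}\label{theta}
\sum_{y\in\Z^n\setminus\{0\}}e^{-\pi s^2|y|_*^2}\le\frac12 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
(a) We use Banaszczyk's argument \cite{Ban}. By \eqref{frame} there is a real polynomial $U$ of degree less than $n$ with $U(\lambda)=z$ and $|U|_2\le|z|\sqrt{8/n}$. Put
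$$\Theta(u)=\operatorname{covol}(\mathcal L)\sum_{P\in\mathcal L}e^{-\pi|P-U|_R^2/u^2}.$$
Poisson summation and \eqref{theta} give $\frac12u^n\le\Theta(u)\le\frac32u^n$ for $u\ge s$. Suppose that $|P-U|_R>s\sqrt n$ for all $P\in\mathcal L$. Then $\Theta(s)\le e^{-\pi n/2}\Theta(s\sqrt2)$, so $1\le3(2e^{-\pi})^{n/2}$, which is false. Hence some $P\in\mathcal L$ satisfies $|P-U|_R\le s\sqrt n$. For this $P$,
$$|P|_1\le\sqrt n\,|P|_2\le sn+3|z|,\qquad|P(\lambda)-z|\le s\sqrt n/R\le1/\rho .$$

(b) Let $y(\xi)\in\Z^n$ be the vector of integers nearest to the numbers $\ip{\xi}{\lambda^j}$, with ties rounded down. For $|\xi|\le\rho$, formulas \eqref{dualnorm} and \eqref{large} give
\begin{equation}\label{round}
|y(\xi)|_*^2\le E(\xi)+1/(16s^2).
\end{equation}
If $y(\xi)\ne0$, then $|y(\xi)|_*^2\ge(\log2)/(\pi s^2)>1/(5s^2)$ by \eqref{theta}, and (b) follows. If $y(\xi)=0$ and $|\xi|\ge1/2$, then $E(\xi)\ge n/32$ by \eqref{frame}.

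(c) By \eqref{theta} and \eqref{round}, the function $y(\xi)$ takes at most $3e^{\pi s^2a}$ values on the set in question. If $y(\xi)=y(\xi')$, then $|\xi-\xi'|^2\le8$ by \eqref{frame}. So each value is taken on a set of area at most $8\pi$.
\end{proof}

\section{Proofs of the positive results}\label{sec:positive}

Any generating set of $\Gamma$ contains two elements $g,g'$ that do not commute. Their commutator $gg'g^{-1}g'^{-1}$ is a translation $\mathsf t(z)=z+v$ with $v\ne0$.

\subsection{Upper bound in Theorem \ref{thm:kappa}. Proof of Theorem \ref{thm:dioph}(a)}

Let $\gamma\in\Gamma$ have word length $L$ and an $(n,B)$-regular angle, and let $\lambda=\lambda_\gamma$. For $P=\sum_{j<n}P_jx^j\in\Z[x]$, the word
$$\mathsf t^{P_0}\gamma\,\mathsf t^{P_1}\gamma\cdots\gamma\,\mathsf t^{P_{n-1}}\gamma^{1-n}$$
is the translation by $P(\lambda)v$. Its length is at most $4|P|_1+2nL$. Applying Theorem~\ref{thm:powers}(a) to the points $z/v$ with $|z|\le1$, we obtain
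$$\ell(|v|/\rho)\ll B^2n\log n+nL .$$
We can achieve $|v|/\rho\le\eps$ with $n\asymp\log\frac1\eps\,(\log\log\frac1\eps)^3$.

Under \eqref{dioph}, both $B$ and $L$ are constants, which proves Theorem~\ref{thm:dioph}(a). In general, for any $\tau'>\tau$, Lemma~\ref{lem:choice} allows $B=n^{\tau'}$ and $L=n^{o(1)}$. Hence $\kappa(\Gamma)\le1+2\tau'$. \qed

\subsection{Bounds for the characteristic function}

For the rest of Section~\ref{sec:positive} the generating set is $\supp\mu$, so $g,g'\in\supp\mu$. Conjugating by the similarity $z\mapsto vz$, we assume that $v=1$. This multiplies all radii by a constant, which Lemma~\ref{lem:fourier} below allows. Put
$$U_j=\lambda_{X_1}\cdots\lambda_{X_j},\qquad\psi_N(\xi)=\EE\,e(\ip{\xi}{Y_N}).$$
Let $H_N$ be the set of products of at most $N$ numbers $\lambda_X^{\pm1}$ with $X\in\supp\mu$. Since $H$ is abelian, $\#H_N\le N^C$ for $N\ge2$.

We use the averaging operators of Kazhdan and Guivarc'h. Their norm may equal one, so we work with the numerical radius.

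\begin{known}[Berger; see \cite{Pea}]\label{thm:berger}
Let $A$ be a bounded operator on a complex Hilbert space. If $|(Af,f)|\le\nu$ for all unit vectors $f$, then $A^N$ has norm at most $2\nu^N$ for all $N\ge1$.
\end{known}

\begin{lemma}\label{lem:gap}
Let $\gamma\in\Gamma$ have word length at most $L$, where $L\ge1$. Define $E$ as in \eqref{param}, with $\lambda=\lambda_\gamma$ and any $n\ge1$. Let $\mathcal X\subset\CC$ be bounded and measurable, and suppose that $E\ge a>0$ on $\Omega=H_N\mathcal X$. Then
$$\int_{\mathcal X}|\psi_N|\le2\area(\Omega)\exp\Bigl(-\frac{cN}{L^2n^2+n/a}\Bigr),$$
where $c>0$ depends only on $\mu$.
\end{lemma}

\begin{proof}
The formula $\Pi(X)f(\xi)=e(\ip{\xi}{b_X})f(\bar\lambda_X\xi)$ defines a unitary representation of $G$ on $L^2(\CC)$. Let $A$ be the compression of $\EE\,\Pi(X_1)$ to $L^2(\Omega)$. Take a unit vector $f\in L^2(\Omega)$, and write $(Af,f)=(1-\eta)\vartheta$ with $|\vartheta|=1$ and $0\le\eta\le1$. Then
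$$\EE\,\|\Pi(X_1)f-\vartheta f\|_2^2=2\eta .$$
So $\|\Pi(X^{\pm1})f-\vartheta^{\pm1}f\|_2\ll\sqrt\eta$ for every $X\in\supp\mu$. It follows that $\Pi(\gamma)f$ is within $O(L\sqrt\eta)$ of a unimodular multiple of $f$. In the commutator $\mathsf t$ the powers of $\vartheta$ cancel, so $\|\Pi(\mathsf t)f-f\|_2\ll\sqrt\eta$.

Put $F_j(\xi)=|f(\bar\lambda^j\xi)|$ and $w_j(\xi)=\|\ip{\xi}{\lambda^j}\|$. By the last two estimates and the rotation invariance of area, for every $j$,
$$\|F_{j+1}-F_j\|_2^2\ll L^2\eta,\qquad\|w_jF_j\|_2^2\ll\eta .$$
For each $j<n$ we have the pointwise inequality
$$F_0^2\le2F_j^2+2n\sum_{i<n}(F_{i+1}-F_i)^2 .$$
On $\Omega$, average these inequalities with the weights $w_j^2/E$. These weights sum to one and are at most $w_j^2/a$. Integrating over $\Omega$ gives $1\ll\eta\,(n/a+L^2n^2)$.

Theorem~\ref{thm:berger} now bounds the norm of $A^N$. For $\xi\in\mathcal X$ all the points $\bar U_j\xi$ with $j\le N$ lie in $\Omega$, so $\psi_N=A^N\mathbf 1_\Omega$ on $\mathcal X$. The Cauchy--Schwarz inequality finishes the proof.
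\end{proof}

For walks with drift there is a stronger estimate.

\begin{lemma}\label{lem:drift}
Let $H$ have rank one and let the drift be nonzero. Let $\gamma,L,n,E$ be as in Lemma~\ref{lem:gap}, and let $\mathcal D$ be an annulus centred at $0$. If $N\ge CLn$, then
$$\int_{\mathcal D}|\psi_N|\le\area(\mathcal D)\,e^{-cN}+\int_{\mathcal D}e^{-cNE(\xi)/n}\,d\xi ,$$
where $c,C>0$ depend only on $\mu$.
\end{lemma}

\begin{proof}
Choose the sign of $\chi$ so that the drift is positive, and let $M$ be the maximum of $|\chi(\lambda_X)|$ over $\supp\mu$. The semigroup generated by the numbers $\lambda_X$, $X\in\supp\mu$, contains every $u\in H$ with $\chi(u)\ge K_0$, for some $K_0\ge1$. To see this, take one of these generators $\lambda_+$ with $\chi(\lambda_+)>0$. The group $H/\langle\lambda_+\rangle$ is finite, so the semigroup meets every coset, and it is stable under multiplication by $\lambda_+$.

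Put $K=K_0+3M$ and fix $u_*\in H$ with $\chi(u_*)=2K$. Take any of the finitely many $u_0\in H$ with $2K\le\chi(u_0)<4K$, and put $u_i=u_0u_*^i$. Define the stopping times
$$S_i=\min\{j:\chi(U_j)\ge\chi(u_i)-K\},\qquad T_i=\inf\{j:U_j=u_i\}.$$
Each $S_i$ is almost surely finite. Let $J=\lfloor cN\rfloor$ with $c$ small. By Hoeffding's inequality, $\PP(S_J>N)\le e^{-c'N}$ for some $c'>0$.

Call $i$ \emph{marked} if $T_i<\infty$ and $(X_{T_i+1},X_{T_i+2})$ is $(g,g')$ or $(g',g)$. Let $I$ be the set of marked $i<J$ with $T_i+2\le N$. For $i\in I$, interchange these two steps. Since $gg'(z)=g'g(z)+1$, this changes $Y_N$ by $\pm u_i$. Among the $U_j$ it can change only $U_{T_i+1}$, which differs from all $u_{i'}$ with $i'\ne i$ both before and after the change. Also, the pairs of steps for different $i$ are disjoint. So the interchanges commute and preserve $I$, the times $T_i$ and the probability of the path. Averaging over them, and using $|\cos\pi x|\le1-\|x\|^2$, we get
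\begin{equation}\label{swap}
|\psi_N(\xi)|\le\EE\prod_{i\in I}\bigl(1-\|\ip{\xi}{u_i}\|^2\bigr).
\end{equation}

Let $\mathcal A_i$ be the event that $i$ is marked and $T_i+2\le S_{i+1}$. It is determined by the path up to time $S_{i+1}$. We claim that, given the path up to time $S_i$, it has probability at least some $p=p(\mu)>0$.

At time $S_i$ the point $u_i$ has not been visited, and $K-M\le\chi(u_iU_{S_i}^{-1})\le K$. So $u_iU_{S_i}^{-1}$ belongs to a fixed finite subset of the semigroup. Write it as a product of boundedly many generators, placing those with $\chi\le0$ first. Follow these steps until the first visit to $u_i$, and then take the steps $g,g'$. All this time $\chi(U_j)\le\chi(u_i)+2M<\chi(u_{i+1})-K$. This proves the claim.

If $S_J\le N$ and $i<J$, then $\mathcal A_i$ implies $i\in I$. Conditioning successively in \eqref{swap}, we obtain
$$|\psi_N(\xi)|\le e^{-c'N}+\exp\Bigl(-p\sum_{i<J}\|\ip{\xi}{u_i}\|^2\Bigr).$$
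As $u_0$ varies, the points $u_i$ with $i<J$ fill the set
$$\mathcal W=\{u\in H:2K\le\chi(u)<2K(J+1)\}.$$
For the best choice of $u_0$, the last sum is therefore $\gg\sum_{u\in\mathcal W}\|\ip{\xi}{u}\|^2$.

Since $|\chi(\lambda)|\le ML$ and $N\ge CLn$, there is a set $\mathcal U$ of $J$ elements $u$ such that $u\lambda^j\in\mathcal W$ for all $0\le j<n$. Each element of $\mathcal W$ has this form in at most $n$ ways. Using convexity in the second step, we find
$$|\psi_N(\xi)|-e^{-c'N}\le\exp\Bigl(-\frac{c''}n\sum_{u\in\mathcal U}E(\bar u\xi)\Bigr)\le\frac1J\sum_{u\in\mathcal U}e^{-c''JE(\bar u\xi)/n}$$
with some $c''>0$. Now integrate over $\mathcal D$.
\end{proof}

\subsection{From the characteristic function to the local limit theorem}

The following reduction is standard.

\begin{lemma}\label{lem:fourier}
Suppose that $R_N\to\infty$, $r_NR_N\to\infty$ and
\begin{equation}\label{high}
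\int_{1/2\le|\xi|\le R_N}|\psi_N|=o(1/N).
\end{equation}
Then $\mu$ satisfies the local limit theorem to scale $r_N$. The upper limit $1$ for $r$ in Definition~\ref{def:llt} may be replaced by any constant.
\end{lemma}

\begin{proof}
We first recall the central limit theorem. Since $\EE\lambda_{X_1}\ne1$, there is $z_0$ with $\EE X_1(z_0)=z_0$. Put $D_j=X_j(z_0)-z_0$ and $2\sigma^2=\EE|D_1|^2$. This is positive because $\Gamma$ has no fixed point. Then
$$Y_N=\sum_{j\le N}U_{j-1}D_j+O(1),$$
and the sum is a martingale with bounded increments. Given the past, $|U_{j-1}D_j|^2$ has mean $2\sigma^2$ and $(U_{j-1}D_j)^2$ has mean $U_{j-1}^2\EE D_1^2$. As $H$ is infinite, $\EE\lambda_{X_1}^2\ne1$, and summing geometric series gives $\EE|\sum_{j<N}U_j^2|^2=O(N)$. So the averaged conditional covariance tends to $\sigma^2I$ in probability. By the martingale central limit theorem \cite{Bro}, $\psi_N(\xi/\sqrt N)\to e^{-2\pi^2\sigma^2|\xi|^2}$ for every $\xi$.

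Next apply Lemma~\ref{lem:gap} with $n=2$ and a fixed $\gamma$ of irrational angle. Then $E(\xi)\gg|\xi|^2$ for $|\xi|\le1/2$. Taking for $\mathcal X=\Omega$ an annulus, we get
$$\int_{u/2\le|\xi|\le u}|\psi_N|\ll u^2e^{-cNu^2}\qquad(0<u\le1/2).$$
Summing over dyadic $u$ and using \eqref{high}, we conclude that
\begin{equation}\label{Lone}
\psi_N(\xi/\sqrt N)\,\mathbf 1_{|\xi|\le R_N\sqrt N}\longrightarrow e^{-2\pi^2\sigma^2|\xi|^2}\quad\text{in }L^1(\CC).
\end{equation}

Let $\phi$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion gives
$$\frac N{r^2}\,\EE\,\phi\Bigl(\frac{Y_N-x}r\Bigr)=\int\hat\phi\Bigl(\frac{r\xi}{\sqrt N}\Bigr)\psi_N\Bigl(\frac\xi{\sqrt N}\Bigr)e\Bigl(-\frac{\ip{\xi}{x}}{\sqrt N}\Bigr)d\xi .$$
For $r\ge r_N$ and large $N$, the integrand vanishes when $|\xi|>R_N\sqrt N$. By \eqref{Lone}, the integral equals
$$\frac{\hat\phi(0)}{2\pi\sigma^2}\,e^{-|x|^2/(2\sigma^2N)}+o(1),$$
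uniformly in $x$ and in bounded $r\ge r_N$. The indicator of the unit disc lies between two such functions $\phi$ whose integrals are arbitrarily close to $\pi$ (see \cite{HV}). The lemma follows.
\end{proof}

\subsection{Lower bounds for $\beta(\mu)$. Proof of Theorem \ref{thm:dioph}(b),(c)}

\begin{proposition}\label{prop:llt}
There is $C_2=C_2(\mu)$ with the following property. Suppose that for every large $N$ we are given $n$ and $B$ as in Theorem~\ref{thm:powers}, and an element of $\Gamma$ of word length $L$ with an $(n,B)$-regular angle. Suppose that, in the notation \eqref{param},
\begin{equation}\label{conditions}
\rho\ge N,\qquad N\ge C_2ns^2\log N,\qquad N\ge C_2L^2n^2\log\rho .
\end{equation}
Then $\mu$ satisfies the local limit theorem to scale $\rho^{-1/2}$. If $H$ has rank one and the drift is nonzero, the third condition may be replaced by $N\ge C_2Ln$.
\end{proposition}

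\begin{proof}
We verify \eqref{high} with $R_N=\rho$. Let $\mathcal D=\{1/2\le|\xi|\le\rho\}$. By Theorem~\ref{thm:powers}(b), we have $1/(10s^2)\le E\le n$ on $\mathcal D$. Let $a$ run over the numbers $2^i/(10s^2)\le n$ with $i\ge0$; there are $O(\log N)$ of them. The sets
$$\mathcal X_a=\Bigl\{\xi\in\mathcal D:\ a\le\min_{u\in H_N}E(u\xi)<2a\Bigr\}$$
cover $\mathcal D$, and $E\ge a$ on $H_N\mathcal X_a$. The set $H_N\mathcal X_a$ lies in $\mathcal D$ and is covered by $(\#H_N)^2$ rotated copies of $\{\xi\in\mathcal D:E(\xi)<2a\}$. By Theorem~\ref{thm:powers}(c), its area is $\ll\min(\rho^2,N^Ce^{2\pi s^2a})$. Lemma~\ref{lem:gap} now gives
$$\int_{\mathcal X_a}|\psi_N|\ll\rho^2e^{-cN/(L^2n^2)}+N^Ce^{2\pi s^2a-cNa/n}.$$
Recall that $s^2a\ge1/10$. If $C_2$ is large, \eqref{conditions} makes both terms $O(N^{-2})$. Summing over $a$ proves \eqref{high}.

With drift we use Lemma~\ref{lem:drift} instead, and split $\mathcal D$ according to $a\le E<2a$. This gives
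$$\int_{\mathcal D}|\psi_N|\ll\rho^2e^{-cN}+\sum_ae^{2\pi s^2a-cNa/n}.$$
The sum is bounded as before. The first term is exponentially small, because $\log\rho\le n\le N/C_2$.
\end{proof}

It remains to choose the parameters. For $\tau'>\tau$, Lemma~\ref{lem:choice} allows $B=n^{\tau'}$ and $L=n^{o(1)}$, and then $ns^2=n^{1+4\tau'+o(1)}$. Take $n=\lfloor N^\beta\rfloor$ with $\beta>0$, so that $\log\rho=N^{\beta-o(1)}$. Conditions \eqref{conditions} hold for large $N$ if $\beta\max(3,1+4\tau')<1$. In rank one with nonzero drift, it is enough that $\beta(1+4\tau')<1$. This proves the lower bound in Theorem~\ref{thm:beta}, and Theorem~\ref{thm:rankone}(a).

Under \eqref{dioph}, $B$ and $L$ are constants. Let $c$ be small in terms of $B$, $L$ and $\mu$. For Theorem~\ref{thm:dioph}(b) take
$$n=\Bigl\lfloor cN^{1/3}\frac{\log N}{\log\log N}\Bigr\rfloor,\qquad\text{so that}\qquad\log\rho\asymp N^{1/3}\Bigl(\frac{\log\log N}{\log N}\Bigr)^2 .$$
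For Theorem~\ref{thm:dioph}(c) take
$$n=\Bigl\lfloor\frac{cN}{(\log N)^3}\Bigr\rfloor,\qquad\text{so that}\qquad\log\rho\asymp\frac{N(\log\log N)^3}{(\log N)^6}.$$
In both cases Proposition~\ref{prop:llt} applies. \qed

\section{Proofs of the opposite bounds}\label{sec:negative}

There are at most $C^\ell$ words of length at most $\ell$, so $\kappa(\Gamma)\ge1$. If the local limit theorem holds to scale $r_N$, then
\begin{equation}\label{noatom}
\PP(|Y_N-x|\le r)\ll r^2\qquad(x\in\CC,\ r_N\le r\le1).
\end{equation}
Since $Y_N$ has an atom of mass at least $C^{-N}$, this gives $\beta(\mu)\le1$. So in the remaining parts of Theorems \ref{thm:kappa} and \ref{thm:beta} we may assume that $\tau>0$.

\subsection{Replacing the rotations by roots of unity}

Let $g_1,\dots,g_k$ generate $\Gamma$, numbered so that $g_1$ is not a translation. Move the origin to the fixed point of $g_1$, and call the old origin $z_0$. Then $g_i(z)=e(\theta_i)z+b_i$ with $b_1=0$.

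Fix $0<\tau'<\tau$. We let $q$ tend to infinity through the integers for which
$$\max_i\|q\theta_i\|\le\delta:=q^{-\tau'd},\qquad d=\varphi(q).$$
Let $\zeta=e(1/q)$, and let $\zeta_i$ be a power of $\zeta$ nearest to $e(\theta_i)$. In a word $w$, replace each $g_i$ by $z\mapsto\zeta_iz+b_i$. The result is a map
$$\tilde w(z)=\zeta_wz+\sum_{i=2}^kZ_i(w)\,b_i .$$
Here the functions $Z_i$, with values in $\Z[\zeta]$, are defined on the free group by
$$Z_i(g_i)=1,\qquad Z_i(g_j)=0\ \ (j\ne i),\qquad Z_i(ww')=Z_i(w)+\zeta_wZ_i(w').$$
If $w$ has length at most $\ell$, then $Z_i(w)$ is a sum of at most $\ell$ terms $\pm\zeta^j$. Replacing the letters one at a time, we also see that
\begin{equation}\label{perturb}
|w(z_0)-\tilde w(z_0)|\le C\ell^2\delta .
\end{equation}

\subsection{Lower bound in Theorem \ref{thm:kappa}}

Let $1<y<1+2\tau'/(k-1)$ and $\ell=\lfloor q^y\rfloor$. There are at most $q$ values of $\zeta_w$. By Lemma~\ref{lem:count}(a), the words of length at most $\ell$ give at most
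$$q^{((k-1)(y-1)+o(1))d}$$
points $\tilde w(z_0)$. Put $r=C\ell^2\delta=q^{-(\tau'+o(1))d}$. Since $(k-1)(y-1)<2\tau'$, the discs of radius $2r$ about these points have total area $o(1)$. By \eqref{perturb}, $\ell(r)>\ell$. As $\log(1/r)=q^{1+o(1)}$, we get $\kappa(\Gamma)\ge y$. Letting $y$ and $\tau'$ increase to their limits finishes the proof. \qed

\subsection{Upper bound in Theorem \ref{thm:beta}}

Write each element of $\supp\mu$ as a fixed word in $g_1,\dots,g_k$, and let $w=X_1\cdots X_N$. Fix $X\in\supp\mu$ with $\lambda_X\ne1$. Then $\zeta_X\ne1$ for large $q$.

For an embedding $\iota$ of $\Q(\zeta)$ and an index $i$, put $A_j=\iota\zeta_{X_j}$ and $A_j'=\iota Z_i(X_j)$. The pairs $(A_j,A_j')$ are independent and identically distributed, with $|A_j|=1$ and $|A'_j|\le C$, and
$$\iota Z_i(w)=\sum_{j\le N}A_1\cdots A_{j-1}A_j' .$$
In the second moment of this sum, a pair $j<l$ contributes twice the real part of
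$$\EE(\overline{A_1'}A_1)\,(\EE A_1)^{l-j-1}\,\EE A_1' .$$
Summing geometric series gives $\EE|\iota Z_i(w)|^2\ll N/|1-\EE A_1|$. Moreover,
$$|1-\EE A_1|\ge\tfrac12\EE|1-A_1|^2\gg|1-\iota\zeta_X|^2 .$$
Summing over $\iota$, we obtain $\EE|(1-\zeta_X)Z_i(w)|_{\rm tr}^2\ll Nd$.

Now let $1<y<1+4\tau'/(k-1)$ and $N=\lfloor q^y\rfloor$. Multiplication by $1-\zeta_X$ is injective on $\Z[\zeta]$. By Markov's inequality and Lemma~\ref{lem:count}(b), with probability at least $1/2$ the point $\tilde w(z_0)$ lies in a fixed set of at most $q^{((k-1)(y-1)/2+o(1))d}$ points. By \eqref{perturb}, some disc of radius $r=CN^2\delta$ contains $Y_N$ with probability at least
$$q^{-((k-1)(y-1)/2+o(1))d}.$$
Here $r^2=q^{-(2\tau'+o(1))d}$ and $(k-1)(y-1)/2<2\tau'$. So \eqref{noatom} fails at a radius with $\log(1/r)=N^{1/y+o(1)}$, and $\beta(\mu)\le1/y$. Letting $y$ and $\tau'$ increase to their limits finishes the proof. \qed

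\subsection{Proof of Theorem \ref{thm:rankone}(b)}

The sharpness of the exponent $1/3$ for symmetric walks was observed in \cite{DH}. We give the argument for zero drift, in the original coordinates.

The sequence $\chi(U_j)$ is a random walk on $\Z$ with bounded steps of mean zero and positive variance. By Mogul'skii's small deviation theorem \cite{Mog},
$$\PP\Bigl(\max_{j\le N}|\chi(U_j)|\le N^{1/3}\Bigr)\ge e^{-CN^{1/3}}$$
for large $N$. On this event the pair $(U_{j-1},X_j)$ ranges over a fixed set of $O(N^{1/3})$ values. The point $Y_N=\sum_{j\le N}U_{j-1}b_{X_j}$ is determined by the number of times each value occurs. Hence $Y_N$ has an atom of mass at least $\exp(-CN^{1/3}\log N)$. By \eqref{noatom}, $\beta(\mu)\le1/3$. \qed

\end{document}
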